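# Every causal canonical transformation is a limit of Hamiltonian Classical Field Theories of first order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hamiltonian Classical Field Theory of first order is specified by a finite-dimensional datum, the Hamiltonian section, while its evolution acts on the infinite-dimensional space of Cauchy data. For a relativistic theory, this evolution is a canonical transformation which propagates no faster than light. We prove the converse. On Minkowski space of any dimension, and for fields with at least two components, a smooth transformation of the Cauchy data is a limit of evolutions over a time $T$ if and only if it is canonical and has propagation radius at most $T$. The limit is taken with all derivatives on bounded subsets of finite-dimensional subspaces. There is no loss in the light cone, no auxiliary field is added, and it suffices to vary the potential in the Hamiltonian section. If the derivatives with respect to the data are not required to converge, the limits are exactly the causal transformations. The characterization fails when space is a circle.

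## 1. Introduction

In Classical Mechanics, Hamiltonian dynamics and canonical transformations determine each other. The flow of a Hamiltonian preserves the symplectic form, and every symplectomorphism of $\mathbb R^{2n}$ is the time-one map of a time-dependent Hamiltonian. Thus, preservation of the symplectic form is the only property shared by all Hamiltonian evolutions.

For field theories, the dynamics has two descriptions. The first one is finite dimensional. It starts from a Hamiltonian section $h$ and, as shown by Gay-Balmaz, Marrero and Martínez [7], it can be written as
$$s^*(d\alpha)=\{\alpha,h\}\circ s\qquad\text{for all currents }\alpha, \tag{1.1}$$
where $\{\cdot,\cdot\}$ is their canonical linear-affine bracket. The second one is infinite dimensional and consists of canonical transformations of the space of Cauchy data. The relation between both descriptions is a classical topic, which is recalled in [7]. The passage from the first to the second is well understood. In this paper we study the opposite passage.

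### 1.1. Previous contributions on local dynamics and canonical transformations

- The symplectic form on Cauchy data is obtained from the multisymplectic form by a space-time decomposition, and it is preserved because it is the integral of a conserved current [8, 10, 12]. These results give necessary conditions on an evolution map.
- In finite dimension, symplectic maps can be approximated by compositions of shears (Turaev [18]; see also Berger and Turaev [5]). This is the closest analogue to our result, but there is no light cone in that setting. A different universality property of potentials, concerning embeddings of finite-dimensional flows, is studied by Tao [16].
- The control of wave equations by potentials goes back to Ball, Marsden and Slemrod [2]. Short and strong pulses are used in [3, 14] to steer one state of a wave or Schrödinger equation to another in small time. Here we have to steer a continuum of states with a single potential, so that both the symplectic form and causality become obstructions.
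- On a lattice, a causal unitary operator can be written as a circuit of local gates after adding auxiliary systems (Arrighi, Nesme and Werner [1]). That construction does not preserve the propagation radius. Whether a prescribed causal structure can be reproduced by local operations is a delicate question in quantum theory [4, 11].

### 1.2. The problem

Let the base space be $\mathbb R\times\mathbb R^d$, with $d\geq1$, and let the fields take values in $\mathbb R^n$. We consider the Hamiltonian sections $h_V$ defined by
$$H=\tfrac12\Big(|p^0|^2-\sum_{i=1}^d|p^i|^2\Big)+V(t,x,u),\qquad V\in C_c^\infty\big((0,T)\times\mathbb R^d\times\mathbb R^n\big).$$
The space of Cauchy data is
$$\mathcal P=C_c^\infty(\mathbb R^d,\mathbb R^n)\times C_c^\infty(\mathbb R^d,\mathbb R^n),$$
with the symplectic form $\Omega((u,p),(u',p'))=\langle u,p'\rangle-\langle u',p\rangle$. Here $\langle\cdot,\cdot\rangle$ is the $L^2$ product.

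Denote by $\Phi_V^T$ the evolution map of (1.1) from time $0$ to time $T$. It is *canonical*, that is, its differential preserves $\Omega$. It is also *$T$-causal*, that is, it satisfies
$$\operatorname{supp}\big(\Phi(z)-\Phi(z')\big)\subseteq\operatorname{supp}(z-z')+\overline B(0,T). \tag{1.2}$$
This leads to the following question:

*Is every canonical and $T$-causal transformation a limit of evolution maps over the same time $T$?*

The two conditions only compare the initial and the final data. A field theory, on the other hand, has a symplectic current which is conserved at every intermediate point of space-time. In fact, this extra structure makes the answer negative when space is a circle (see Section 6.3).

### 1.3. Answer to the problem and contributions of the paper

On Minkowski space the answer is affirmative. Smooth maps of $\mathcal P$ are introduced in Definition 2.1. By a *finite-dimensional ball* we mean a closed ball in a finite-dimensional linear subspace of $\mathcal P$.

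**Theorem 1.1.** *Let $d\ge1$, $n\geq2$, $T>0$, and let $\Phi:\mathcal P\to\mathcal P$ be a smooth map.*

*(i) $\Phi$ is canonical and $T$-causal if and only if, for every finite-dimensional ball $\mathcal B$, every $r\in\mathbb N$ and every $\delta>0$, there is a potential $V$ such that $\Phi^T_V$ is defined on $\mathcal B$ and*
$$\|\Phi_V^T-\Phi\|_{C^r(\mathcal B,\,H^r\times H^r)}<\delta .$$

*(ii) $\Phi$ is $T$-causal if and only if the same statement holds with the norm of $C^0(\mathcal B,H^r\times H^r)$.*

The map $\Phi$ need not be invertible, isotopic to the identity, or generated by a differential equation. So, the evolution maps of the sections $h_V$ satisfy no constraint which is closed in this topology, apart from the consequences of symplecticity and causality. For $n=1$, the theorem applies after adding one component on which $\Phi$ acts as the identity.

The proof has three parts.

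- A canonical shear of spatial range $\varepsilon$ can be produced by potentials in a time $O(\varepsilon)$, however complicated the shear is.
- Almost all the available time is spent in a linear evolution. It transmits the initial data to every point which is allowed to know them.
- Three shears of range $O(\varepsilon)$ then produce the required final data. Their generating functions are built from a conserved flux, whose existence follows from the convexity of intersections of balls.

The use of shears comes from [18], and that of short pulses from [3, 14]. Translating two components in opposite directions imitates the lattice gas automata of [17]. We also use Hoeffding's decomposition of a function of several variables [9] and, for (ii), Nash's spirals [13]. To our knowledge, the characterization in Theorem 1.1 is new.

### 1.4. Structure of the paper

In Section 2 we prove the necessity of the conditions and introduce realizable maps. In Section 3 we realize shears of finite range. In Section 4 we construct local generating functions, and in Section 5 we prove Theorem 1.1. Section 6 contains examples and the obstruction on the circle.

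## 2. Hamiltonian sections and their evolution maps

In this section, we fix the notation and collect the facts about the Cauchy problem that will be needed.

### 2.1. The Hamilton-deDonder-Weyl equations

By [7], equation (1.1) is equivalent to the Hamilton-deDonder-Weyl equations. For $h_V$, they give $p^i=-\partial_iu$ and, writing $p=p^0$,
$$\partial_tu=p,\qquad \partial_tp=\Delta u-\partial_uV(t,x,u). \tag{2.1}$$
We use the standard theory of semilinear wave equations [15]. For an integer $s>d/2$, the data in $H^{s+1}\times H^s$ whose solution exists on $[0,\tau]$ form an open set, and $\Phi_V^\tau$ is smooth on this set. Data in $\mathcal P$ remain in $\mathcal P$ as long as the solution exists.

**Definition 2.1.** A ***family*** is a map $k\mapsto z(k)$ from $\mathbb R^N$ to $\mathcal P$, or to $C_c^\infty(\mathbb R^d,\mathbb R^n)$, which is smooth in $(k,x)$ and whose supports stay in a compact set when $k$ stays in a bounded set. A map $\Phi:\mathcal P\to\mathcal P$ is ***smooth*** if it sends families to families.

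For a family $z=(u,p)$ we write
$$\|z\|_{r,R}=\max_{|\gamma|\le r}\ \sup_{|k|\le R}\|\partial_k^\gamma z(k)\|_{H^r},\qquad \theta_z=\langle p,du\rangle ,$$
where $d$ is the differential with respect to $k$. Since $d\theta_z=-z^*\Omega$, a smooth map $\Phi$ is canonical if and only if the $1$-form $\theta_{\Phi z}-\theta_z$ is closed for every linear family $z$.

**Proposition 2.2.** *The approximation properties in Theorem 1.1 imply the corresponding conditions on $\Phi$.*

*Proof.* Let $v,v'$ be solutions of the linearization of (2.1) along a solution. The Hessian of $V$ is symmetric, so the current
$$j^0=v\cdot\partial_tv'-v'\cdot\partial_tv,\qquad j^i=v'\cdot\partial_iv-v\cdot\partial_iv' \tag{2.2}$$
is conserved. Hence $\Phi_V^T$ is canonical. The difference of two solutions satisfies a linear wave equation with a smooth potential, which gives (1.2). The first property passes to limits in $C^1(\mathcal B,L^2\times L^2)$ and the second one to limits in $C^0(\mathcal B,L^2\times L^2)$. ∎

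### 2.2. Realizable maps

**Definition 2.3.** Let $T\geq0$. A smooth map $\Phi$ is ***realizable in time $T$***, and we write $\Phi\in\mathcal C_T$, if the following holds. For every family $z$ and all $r,R,\delta>0$, there are $\tau\le T+\delta$ and $V\in C_c^\infty((0,\tau)\times\mathbb R^d\times\mathbb R^n)$ such that $\Phi_V^\tau z(k)$ is defined for $|k|\le R$ and $\|\Phi_V^\tau z-\Phi z\|_{r,R}<\delta$.

The Klein-Gordon evolution with mass $\mu\geq0$ is the Fourier multiplier
$$F_\mu(t)=\begin{pmatrix}\cos t\omega&\omega^{-1}\sin t\omega\\-\omega\sin t\omega&\cos t\omega\end{pmatrix},\qquad\omega=\sqrt{\mu^2+|\xi|^2}.$$

**Lemma 2.4.**

1. *If $\Phi\in\mathcal C_S$ and $\Psi\in\mathcal C_T$, then $\Psi\circ\Phi\in\mathcal C_{S+T}$.*
2. *If $\Phi_j\in\mathcal C_{T_j}$, $T_j\to T$, $\Phi$ is smooth, and $\|\Phi_jz-\Phi z\|_{r,R}\to0$ for all $z,r,R$, then $\Phi\in\mathcal C_T$.*
3. *$F_\mu(t)\in\mathcal C_t$, and one may take $\tau=t$. The same holds if the components have different masses.*

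*Proof.* For (1), first choose a potential $V'$ which approximates $\Psi$ on the family $\Phi z$. The evolution map of $V'$ is smooth near the compact set $\{\Phi z(k):|k|\le R\}$. So, if $V$ approximates $\Phi$ on $z$ closely enough in a sufficiently high norm, the concatenation of $V$ and $V'$ approximates $\Psi\circ\Phi$ on $z$. Statement (2) is immediate.

For (3), the solutions with $|k|\le R$ are bounded and supported in a compact set. We cut off $\frac12\sum_a\mu_a^2u_a^2$ in $(x,u)$ outside this range, which changes nothing. We also cut it off near the two ends of the time interval, which produces an arbitrarily small error. ∎

We will use (2) for Fourier multipliers which converge pointwise under a uniform polynomial bound. By dominated convergence, such multipliers converge on every family.

## 3. Canonical transformations generated by potentials

In this section, we construct the elementary realizable maps. For a functional $G$ on $C_c^\infty(\mathbb R^d,\mathbb R^n)$ with $L^2$ gradient $\nabla G$, we consider the shears
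$$K_G(u,p)=(u,\,p+\nabla G(u)),\qquad K'_G(u,p)=(u+\nabla G(p),\,p).$$
For an invertible linear operator $M$, we write $\widehat M(u,p)=(Mu,(M^{T})^{-1}p)$. Note that
$$K_{G+G'}=K_GK_{G'},\qquad \widehat M^{-1}K_G\widehat M=K_{G\circ M}. \tag{3.1}$$

### 3.1. Pointwise transformations

**Lemma 3.1.** *Let $W(x,u)$ be smooth, with $\partial_uW(\cdot,0)$ compactly supported. Then the map $(u,p)\mapsto(u,p+\partial_uW(x,u))$ belongs to $\mathcal C_0$.*

*Proof.* On a given family, and for $|k|\le R$, we may assume that $W$ has compact support. Take $\rho\in C_c^\infty(0,1)$ with integral $1$, and put $V=-\tau^{-1}\rho(t/\tau)W$. In the time variable $t/\tau$, equation (2.1) becomes
$$\dot u=\tau p,\qquad\dot p=\tau\Delta u+\rho\,\partial_uW(x,u).$$
As $\tau\to0$, the propagator of the linear part is uniformly bounded on $H^{s+1}\times H^s$ and converges strongly to the identity. By Duhamel's formula and Gronwall's inequality, the solutions exist on $[0,1]$ for small $\tau$ and converge to those with $\tau=0$. The same argument applies to their derivatives in $k$. ∎

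For smooth symmetric matrices $a(x)$ and $b(x)$, put
$$\mathsf L(a)(u,p)=(u,p+au),\qquad \mathsf U(b)(u,p)=(u+bp,p).$$

**Lemma 3.2.** *The class $\mathcal C_0$ contains the maps $\mathsf L(a)$ and $\mathsf U(b)$, and the constant matrices of $Sp(2n,\mathbb R)$. It also contains $\widehat M$ whenever $M(x)$ is a product of invertible symmetric smooth matrices.*

*Proof.* We have $\mathsf L(a)\in\mathcal C_0$ by Lemma 3.1. Next, let $c>0$. At $t=\pi/2\mu$ we have $|\cos t\omega|\le C|\xi|^2/\mu^2$, and therefore
$$F_{c\mu}\Big(\frac{\pi}{2c\mu}\Big)F_\mu\Big(\frac{\pi}{2\mu}\Big)\longrightarrow\begin{pmatrix}-1/c&0\\0&-c\end{pmatrix}\qquad(\mu\to\infty),$$
with uniform polynomial bounds. Taking squares, we deduce that $S_c=\operatorname{diag}(c,c^{-1})\in\mathcal C_0$ for every $c>0$. Moreover,
$$S_c\,F_0(c^{-2})\,S_c^{-1}\longrightarrow\mathsf U(1)\qquad(c\to\infty),$$
so $\mathsf U(1)\in\mathcal C_0$.

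Now, $J=\mathsf U(1)\mathsf L(-1)\mathsf U(1)$ is the map $(u,p)\mapsto(p,-u)$. It satisfies $J^{-1}=J^3$ and $\mathsf U(b)=J\,\mathsf L(-b)J^{-1}$. The constant maps $\mathsf L(a)$ and $\mathsf U(b)$ generate $Sp(2n,\mathbb R)$. Finally, if $M(x)$ is symmetric and invertible, then $\widehat M=\mathsf U(M)\mathsf L(-M^{-1})\mathsf U(M)J^{-1}$. ∎

In particular, we may rotate two components by an angle depending on $x$, since a plane rotation is a product of two reflections.

### 3.2. Relative translations

The next result is the only one in which $n\geq2$ is essential for creating a new realizable map. For $y\in\mathbb R^d$, let
$$\mathsf T_yu=\big(u_1(\cdot-y),\,u_2(\cdot+y),\,u_3,\dots,u_n\big).$$

**Lemma 3.3.** *We have $\widehat{\mathsf T}_y\in\mathcal C_{|y|}$.*

*Proof.* Fix $t>|y|$ and choose $q\in\mathbb R^d$ such that $y=tq/E$, where $E=\sqrt{1+|q|^2}$. Put $\psi=u_1+iu_2$ and $\varpi=p_1+ip_2$. By Lemma 3.2, multiplication of $(\psi,\varpi)$ by $e^{i\lambda q\cdot x}$ belongs to $\mathcal C_0$.

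Consider the Klein-Gordon evolution over the time $t$, with mass $\lambda$ in the first two components and mass $\lambda E$ in the others. Conjugate it by this multiplication and by $S_c$, with $c^2=\lambda E$. We obtain an element of $\mathcal C_t$ which acts on $(\psi,\varpi)$ by the multiplier
$$\begin{pmatrix}\cos t\omega&\frac{\lambda E}{\omega}\sin t\omega\\[2pt]-\frac{\omega}{\lambda E}\sin t\omega&\cos t\omega\end{pmatrix},\qquad\omega=\sqrt{\lambda^2+|\xi+\lambda q|^2}=\lambda E+\frac{q\cdot\xi}{E}+O\Big(\frac{|\xi|^2}{\lambda}\Big).$$
Let $\lambda\to\infty$ with $t\lambda E\in2\pi\mathbb Z$. The multiplier is polynomially bounded and converges to the rotation matrix of angle $y\cdot\xi$. On the other components, the limit is the identity.

The limit translates $\psi+i\varpi$ by $y$ and $\psi-i\varpi$ by $-y$. Thus, it translates the two canonical pairs
$$\tfrac1{\sqrt2}(u_1-p_2,\ p_1+u_2),\qquad\tfrac1{\sqrt2}(u_1+p_2,\ p_1-u_2)$$
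by $y$ and $-y$, respectively. It is therefore conjugate to $\widehat{\mathsf T}_y$ by a constant symplectic matrix. Now let $t$ decrease to $|y|$. ∎

### 3.3. Shears of finite range

From now on, $C$ denotes a constant which depends only on $d$ and $n$ and which may increase from one occurrence to the next.

**Definition 3.4.** A functional has ***range $\sigma$*** if it is a finite sum of terms
$$g(\ell(u))+\big\langle w(\ell(u)),u\big\rangle,\qquad \ell(u)=(\langle\ell_1,u\rangle,\dots,\langle\ell_N,u\rangle).$$
Here $g\in C^\infty(\mathbb R^N)$, $w$ is a family, and in each term the test functions $\ell_i$ and all the values of $w$ are supported in a single ball of radius $\sigma$.

**Proposition 3.5.** *If $G$ has range $\sigma$, then $K_G$ and $K'_G$ belong to $\mathcal C_{C\sigma}$.*

The point is that the time does not depend on the number of terms or on $N$.

*Proof.* The shear $K'_G$ is conjugate to $K_{-G}$ by $J$, so it suffices to consider $K_G$.

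**First step: line operators.** Let $\mathbf e_i$ be a coordinate vector. A *line operator of range $\sigma$* is an operator on scalar functions of the form
$$Af(x)=\int b(x,s)f(x+s\mathbf e_i)\,ds,$$
where $b$ is smooth, compactly supported, and vanishes for $|s|>\sigma$. The functional $\langle u_1,Au_2\rangle$ is a limit of Riemann sums
$$\sum_j\int a_j(x)\,u_1(x-y_j)\,u_2(x+y_j)\,dx,\qquad y_j=\tfrac12s_j\mathbf e_i,\quad -\sigma\le s_1<s_2<\dots\le\sigma .$$
By (3.1), the shear of such a sum is a product of maps $\widehat{\mathsf T}_{y_j}^{-1}K_j\widehat{\mathsf T}_{y_j}$, with $K_j\in\mathcal C_0$. Consecutive translations combine into $\widehat{\mathsf T}_{y_{j+1}-y_j}$, so the total time is at most $2\sigma$. Hence the shear of $\langle u_1,Au_2\rangle$ belongs to $\mathcal C_{2\sigma}$.

Conjugating by $(u_1,p_1)\mapsto(-p_1,u_1)$, we obtain $\widehat M\in\mathcal C_{2\sigma}$ for the operator $M$ which replaces $u_1$ by $u_1+Au_2$. If $A$ is multiplication by a test function, the same conjugation gives $\widehat M\in\mathcal C_0$. The components may be permuted freely.

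**Second step: products of line operators.** Let $\Lambda$ be a linear operator from fields to scalar functions. We say that $\Lambda$ is *available in time $\tau$* if the shear of
$$\int W(x,\Lambda u(x))\,dx$$
belongs to $\mathcal C_\tau$ for every smooth $W$ with compact support in $x$. The operator $u\mapsto u_1$ is available in time $0$. If $\Lambda$ is available in time $\tau$ and $\widehat M^{\pm1}\in\mathcal C_{\tau'}$, then $\Lambda M$ is available in time $\tau+2\tau'$, by (3.1).

Suppose that $u\mapsto Nu_1$ is available in time $\tau$, and let $A$ be a line operator of range $\sigma$. Then
$$s^{-1}N(u_1+sAu_2)=NAu_2+s^{-1}Nu_1$$
is available in time $\tau+4\sigma$. Letting $s\to\infty$ and permuting the components, we see that the same is true of $NAu_1$. Consequently, if $N$ is a product of $d$ line operators of range $C\sigma$, then $Nu_1$ is available in time $C\sigma$.

Let $\chi_1,\dots,\chi_n$ be nonnegative test functions. The operator which replaces $u_1$ by $s^{-1}u_1+\sum_b\chi_bu_b$ is a product of a positive diagonal matrix and of elementary matrices. So its lift and the inverse of its lift belong to $\mathcal C_0$. Let $s\to\infty$, and then conjugate by relative translations. We conclude that
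$$\Lambda u=N\Big(\sum_b\chi_b\,u_b(\cdot-y_b)\Big) \tag{3.2}$$
is available in time $C\sigma$, whenever $\sum_by_b=0$ and $|y_b|\le C\sigma$.

**Third step: the functional $G$.** A Fourier expansion followed by a cutoff approximates each family $w$ in Definition 3.4 by families with values in a finite-dimensional space of functions supported in the doubled ball. Moreover, smooth functions of finitely many variables are $C^\infty_{\rm loc}$ limits of polynomials, and polynomials are linear combinations of powers of linear forms. By Lemma 2.4(2), we may therefore assume that
$$G=\sum_QG_Q,\qquad G_Q(u)=\sum_\nu g_\nu(\langle\psi_\nu,u\rangle),\qquad\psi_\nu\in C_c^\infty(Q,\mathbb R^n),$$
where $Q$ runs over finitely many cubes of side $C\sigma$ centred on the lattice $\sigma\mathbb Z^d$.

Split the cubes into $C$ classes, in such a way that cubes of the same class are separated by a sufficiently large multiple of $\sigma$. By (3.1), the classes can be treated one after another. Within a class, the operators and functions constructed below for the different cubes do not interact and are simply added. So we describe the construction for one cube.

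Choose $y_b$ as in (3.2) such that the closed cubes $Q+y_b$ are disjoint. Choose the $\chi_b$ with disjoint supports, contained in a cube $Q'$ of side $C\sigma$, and with $\chi_b=1$ on $Q+y_b$. Put
$$f=\sum_b\chi_bu_b(\cdot-y_b),\qquad \tilde\psi_\nu=\sum_b\psi_\nu^b(\cdot-y_b).$$
Then $\langle\psi_\nu,u\rangle=\langle\tilde\psi_\nu,f\rangle$.

Write $x=(x^1,x')$. Take bump functions $\vartheta_\nu(x^1)$ with disjoint supports in the first edge of $Q'$, each equal to $1$ on some interval. Take also $\chi$ equal to $1$ on $Q'$ and supported in the doubled cube. Define the line operators
$$A_1f(x)=\sum_\nu\vartheta_\nu(x^1)\int\tilde\psi_\nu(s,x')f(s,x')\,ds,\qquad A_if(x)=\chi(x)\int(\chi f)(x+s\mathbf e_i)\,ds\quad(2\le i\le d).$$
For $N=A_d\cdots A_1$, the operator (3.2) satisfies
$$\Lambda u(x)=\sum_\nu\vartheta_\nu(x^1)\langle\psi_\nu,u\rangle\qquad\text{for }x\in Q'.$$
Finally, let $\rho_\nu$ be a test function of integral $1$ supported in $Q'\cap\{\vartheta_\nu=1\}$, and put $W(x,s)=\sum_\nu\rho_\nu(x)g_\nu(s)$. Then $\int W(x,\Lambda u(x))\,dx=G_Q(u)$, and the result follows from the second step. ∎

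## 4. Local generating functions

In this section, we show that a family whose parameters are known locally can be steered to any causally compatible family in a short time.

### 4.1. Local and readable families

Fix $T_0,\varepsilon>0$ and a finite set $\mathcal A$. To each $\alpha\in\mathcal A$ we attach a point $x_\alpha\in\mathbb R^d$ and a finite set $Y_\alpha\subset B(x_\alpha,T_0)$ which is $\varepsilon$-dense in the closure of this ball. All the families in this section are parametrized by $k\in\mathbb R^{\mathcal A}$.

**Definition 4.1.**

- A family $v$ is ***local*** if its supports lie in a fixed compact set and $\partial v/\partial k_\alpha$ is supported in $B(x_\alpha,T_0+C\varepsilon)$ for every $\alpha$.
- A family $v$ is ***readable*** if, for all $\alpha$ and $y\in Y_\alpha$, there is a test function $\ell_{\alpha,y}$ supported in $B(y,C\varepsilon)$ such that $\langle\ell_{\alpha,y},v(k)\rangle=k_\alpha$ for all $k$.
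- A $1$-form on $\mathbb R^{\mathcal A}$ is ***local*** if it can be written as $\sum_\alpha\sum_{y\in Y_\alpha}a_{\alpha,y}\,dk_\alpha$, where $a_{\alpha,y}$ depends only on the $k_\beta$ with $|x_\beta-y|\le T_0+C\varepsilon$.

The constant in these notions will be increased finitely many times, always independently of $\varepsilon$, $T_0$ and $\mathcal A$.

**Lemma 4.2.** *If $v$ and $w$ are local families, then $\langle w,dv\rangle$ is a local $1$-form. Conversely, if $v$ is readable and $a$ is a local $1$-form, then $w=\sum a_{\alpha,y}\ell_{\alpha,y}$ is a local family and $\langle w,dv\rangle=a$.*

*Proof.* Take a partition of unity $\chi_j$ subordinate to balls $B(y_j,\varepsilon)$. The function $\langle\chi_jw,\partial v/\partial k_\alpha\rangle$ depends only on the $k_\beta$ with $|x_\beta-y_j|\le T_0+C\varepsilon$. It vanishes unless $y_j$ is within distance $C\varepsilon$ of some $y\in Y_\alpha$, and in that case we include it in $a_{\alpha,y}$. The converse follows from $\langle\ell_{\alpha,y},dv\rangle=dk_\alpha$. ∎

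### 4.2. Existence of a generating function of small range

The following lemma is where the geometry of Minkowski space is used.

**Lemma 4.3.** *Let $v$ be a local and readable family, and let $w$ be a local family such that $\langle w,dv\rangle$ is exact. Then there is a functional $G$ of range $C\varepsilon$ such that*
$$\nabla G(v(k))=w(k)\qquad\text{for all }k.$$

*Proof.* Take finitely many test functions $\chi_j$, supported in balls $B(y_j,\varepsilon)$, whose sum is $1$ on the supports of all the $w(k)$. Choose $\rho=T_0+C\varepsilon$ so that the restrictions of $v$ and $w$ to $B(y_j,\varepsilon)$ depend only on the $k_\alpha$ with $\alpha$ in
$$S_j=\{\alpha:|x_\alpha-y_j|\le\rho\}.$$
For any point $y$ with $|x_\alpha-y|\le\rho$, let $\ell_{\alpha,y}$ denote the test function attached to a nearest point of $Y_\alpha$. It is supported in $B(y,C\varepsilon)$. For a field $f$, define $\kappa_y(f)\in\mathbb R^{\mathcal A}$ by
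$$\kappa_y(f)_\alpha=\langle\ell_{\alpha,y},f\rangle\quad\text{if }|x_\alpha-y|\le\rho,\qquad \kappa_y(f)_\alpha=0\quad\text{otherwise}.$$

**First step.** Consider the functional of range $C\varepsilon$
$$G_0(f)=\sum_j\big\langle\chi_j\,w(\kappa_{y_j}(f)),\ f-v(\kappa_{y_j}(f))\big\rangle .$$
At $f=v(k)$, the second factor in the $j$-th term vanishes on the support of $\chi_j$. Therefore
$$\nabla G_0(v(k))=w(k)-\sum_j\sum_{\alpha\in S_j}a_{j,\alpha}(k)\,\ell_{\alpha,y_j}, \tag{4.1}$$
where
$$a_j=\sum_{\alpha\in S_j}a_{j,\alpha}\,dk_\alpha=\langle\chi_jw,dv\rangle .$$
The form $a_j$ involves only the variables in $S_j$. By hypothesis, $\sum_ja_j=d\varphi$ for some function $\varphi$. It remains to cancel the sum in (4.1).

**Second step.** For $S\subseteq\mathcal A$, let $\Pi_S$ be the pull-back by the projection which sets $k_\alpha=0$ for $\alpha\notin S$. For a differential form $\beta$, put
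$$\beta^S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,\Pi_{S'}\beta .$$
Then $\beta=\sum_S\beta^S$, the form $\beta^S$ involves only the variables in $S$, and $(d\beta)^S=d(\beta^S)$. Since $\Pi_{S_j}a_j=a_j$, we have $a_j^S=0$ unless $S\subseteq S_j$. Also $a_j^\emptyset=0$. Hence
$$\sum_{j:\,S\subseteq S_j}a_j^S=d\varphi^S. \tag{4.2}$$

Let $S$ be a nonempty set contained in some $S_j$. All the points $y_j$ with $S\subseteq S_j$ belong to the convex set
$$D_S=\bigcap_{\alpha\in S}\overline B(x_\alpha,\rho).$$
Fix a point $y_S\in D_S$. Join each of these $y_j$ to $y_S$ by points $y^0=y_j,\ y^1,\dots,\ y^L=y_S$ of $D_S$, at consecutive distances at most $\varepsilon$. Define
$$G_{S,j}(f)=\sum_{i=0}^{L-1}\sum_{\alpha\in S}a^S_{j,\alpha}(\kappa_{y^i}(f))\,\big\langle\ell_{\alpha,y^i}-\ell_{\alpha,y^{i+1}},f\big\rangle,\qquad G_S(f)=\varphi^S(\kappa_{y_S}(f)).$$
These functionals have range $C\varepsilon$. At $f=v(k)$, each pairing $\langle\ell_{\alpha,y^i}-\ell_{\alpha,y^{i+1}},f\rangle$ vanishes, and $a^S_{j,\alpha}(\kappa_{y^i}(f))=a^S_{j,\alpha}(k)$. So the gradient telescopes:
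$$\nabla G_{S,j}(v(k))=\sum_{\alpha\in S}a^S_{j,\alpha}(k)\,(\ell_{\alpha,y_j}-\ell_{\alpha,y_S}),\qquad \nabla G_S(v(k))=\sum_{\alpha\in S}\frac{\partial\varphi^S}{\partial k_\alpha}(k)\,\ell_{\alpha,y_S}.$$
By (4.2), the terms with $\ell_{\alpha,y_S}$ cancel when we sum over $j$. Summing also over $S$, we obtain exactly the sum in (4.1). Thus
$$G=G_0+\sum_S\Big(G_S+\sum_jG_{S,j}\Big)$$
has the required gradient. ∎

### 4.3. Steering a readable family

We will need auxiliary modes. Let $u$ be a linear family. For each pair $(\alpha,y)$ with $y\in Y_\alpha$, choose two small balls inside $B(y,\varepsilon)$, all these balls being pairwise disjoint. In each ball, fix $|\mathcal A|+1$ nonzero test functions with disjoint supports and multiply them by $\cos(\lambda x^1)$. Their span contains a vector of norm $1$ which is orthogonal to every $u(k)$.

In this way we obtain an orthonormal system $e_{\alpha,y},e'_{\alpha,y}$, orthogonal to the family $u$. As $\lambda\to\infty$, each element $e$ of the system satisfies
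$$\|e\|_{H^r}=O(\lambda^r),\qquad\langle f(k),e\rangle=O(\lambda^{-\infty}) \tag{4.3}$$
for every fixed family $f$. The second estimate holds with all derivatives in $k$, locally uniformly.

**Proposition 4.4.** *Let $z=(u,p)$ be a linear local family with $u$ readable. Let $z^*=(u^*,p^*)$ be a local family such that $\theta_{z^*}-\theta_z$ is closed. Then, for all $r,R,\delta$, there is $\Psi\in\mathcal C_{C\varepsilon}$ such that $\|\Psi z-z^*\|_{r,R}<\delta$.*

*Proof.* **First step: a readable target.** Let $P$ be the orthogonal projection onto the span of the $e_{\alpha,y}$, and put $\eta=\lambda^{-r-1}$. The family
$$\bar u=(1-P)u^*+\eta\sum_{\alpha,y}k_\alpha e_{\alpha,y}$$
is local. It is also readable, with test functions $\eta^{-1}e_{\alpha,y}$.

By Lemma 4.2 and its proof, the form $\langle Pp^*,du^*\rangle$ is local, with coefficients $b_{\alpha,y}$ which are $O(\lambda^{-\infty})$ by (4.3). Put
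$$\bar p=(1-P)p^*+\eta^{-1}\sum_{\alpha,y}b_{\alpha,y}e_{\alpha,y}.$$
Then $\bar z=(\bar u,\bar p)$ is local and
$$\theta_{\bar z}=\langle(1-P)p^*,du^*\rangle+\langle Pp^*,du^*\rangle=\theta_{z^*}.$$
By (4.3), we can fix $\lambda$ so large that $\|\bar z-z^*\|_{r,R}<\delta$.

**Second step: an intermediate momentum.** Put
$$p'=p+\sum_{\alpha,y}\big(k_\alpha-\langle p,e'_{\alpha,y}\rangle\big)e'_{\alpha,y}.$$
The form $\langle\bar p-p',d\bar u\rangle$ is local. By Lemma 4.2, it equals $\langle w,d\bar u\rangle$ for a local family $w$ with values in the span of the $e_{\alpha,y}$.

The family $\tilde p=p'+w$ is local, and it is readable with test functions $e'_{\alpha,y}$. Since all the auxiliary modes are orthogonal to $u$, we have
$$\langle\tilde p-p,du\rangle=0,\qquad\langle\bar p-\tilde p,d\bar u\rangle=0 .$$
It follows that
$$\langle\bar u-u,d\tilde p\rangle=d\langle\bar u-u,\tilde p\rangle-(\theta_{\bar z}-\theta_z),$$
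and this form is exact.

**Third step: three shears.** Apply Lemma 4.3 to the three pairs $(u,\tilde p-p)$, $(\tilde p,\bar u-u)$ and $(\bar u,\bar p-\tilde p)$. We obtain functionals $G_1,G_2,G_3$ of range $C\varepsilon$ such that, for every $k$,
$$(u,p)\xrightarrow{\ K_{G_1}\ }(u,\tilde p)\xrightarrow{\ K'_{G_2}\ }(\bar u,\tilde p)\xrightarrow{\ K_{G_3}\ }(\bar u,\bar p).$$
By Proposition 3.5, their composition $\Psi$ belongs to $\mathcal C_{C\varepsilon}$. ∎

## 5. Proof of the main theorem

In this section, we first make the initial data readable in their causal future. Then we apply Proposition 4.4.

### 5.1. Transmission of the initial data

**Proposition 5.1.** *Let $Z\subset\mathcal P$ be a finite-dimensional subspace, and let $T_0,\varepsilon>0$. Then there exist:*

- *a finite set $\mathcal A$, with points $x_\alpha$ and sets $Y_\alpha$ as in Section 4.1;*
- *a linear family $z^0$ on $\mathbb R^{\mathcal A}$ whose image contains $Z$, with $\partial z^0/\partial k_\alpha$ supported in $B(x_\alpha,C\varepsilon)$;*
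- *a linear canonical map $\Psi_0\in\mathcal C_{C\varepsilon}$ and a mass $\mu$,*

*such that $(u,p)=F_\mu(T_0)\Psi_0z^0$ is a local family and $u$ is readable.*

*Proof.* **First step: local coordinates for $Z$.** We may assume that $Z=Z_0\times Z_0$. Cover the supports of the elements of $Z_0$ by finitely many balls $U_i$ of radius $\varepsilon$, with a subordinate partition of unity $\chi_i$.

For each $i$, choose a basis $(h_\alpha)$ of the space of restrictions $Z_0|_{U_i}$, and dual test functions $\ell'_\alpha$ supported in $U_i$. Let $x_\alpha$ be the centre of $U_i$ and put $f'_\alpha=\chi_ih_\alpha$. Then
$$\sum_\alpha\langle\ell'_\alpha,f\rangle f'_\alpha=f\qquad\text{for }f\in Z_0 .$$
Choose orthonormal test functions $c_\alpha$, supported in $B(x_\alpha,\varepsilon)$ and orthogonal to all the $f'_\beta$ and $\ell'_\beta$. Put
$$f_\alpha=f'_\alpha+c_\alpha-\sum_\beta\langle\ell'_\beta,f'_\alpha\rangle c_\beta,\qquad\ell_\alpha=\ell'_\alpha+c_\alpha .$$
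These functions are supported in $B(x_\alpha,3\varepsilon)$, and $\langle\ell_\alpha,f_\beta\rangle=\delta_{\alpha\beta}$. We still have $\sum_\alpha\langle\ell'_\alpha,f\rangle f_\alpha=f$ for $f\in Z_0$. So, the image of
$$z^0(k',k'')=\Big(\sum_\alpha k'_\alpha f_\alpha,\ \sum_\alpha k''_\alpha f_\alpha\Big)$$
contains $Z$.

**Second step: emission.** Choose orthonormal test functions $c'_\alpha$, supported in $B(x_\alpha,\varepsilon)$ and orthogonal to all the $f_\beta$ and $\ell_\beta$. On the family $z^0$, the shear $K_G$ with $G(u)=\sum\langle\ell_\alpha,u\rangle\langle c'_\alpha,u\rangle$ adds $\sum k'_\alpha c'_\alpha$ to the momentum. Denote the new momentum by $p^1$. Then
$$k'_\alpha=\langle c'_\alpha,p^1\rangle,\qquad k''_\alpha=\langle\ell_\alpha,p^1\rangle .$$
From now on, let $\mathcal A$ index all the coordinates $(k',k'')$, each with its point $x_\alpha$, and choose the sets $Y_\alpha$. We have $k_\alpha=\langle m_\alpha,p^1(k)\rangle$, with $m_\alpha$ supported in $B(x_\alpha,3\varepsilon)$.

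Let $g_\alpha$ be any test functions supported in $B(x_\alpha,\varepsilon)$ and orthogonal to the family $p^1$. The shear $K'_{G'}$ with $G'(p)=\sum\langle m_\alpha,p\rangle\langle g_\alpha,p\rangle$ adds $\sum k_\alpha g_\alpha$ to the field. Put $\Psi_0=K'_{G'}K_G$, which belongs to $\mathcal C_{C\varepsilon}$ by Proposition 3.5.

By finite speed of propagation, $(u,p)=F_\mu(T_0)\Psi_0z^0$ is local. Moreover,
$$u(k)=\sum_\alpha k_\alpha u^\alpha,\qquad u^\alpha=v^\alpha+\cos(T_0\omega)\,g_\alpha, \tag{5.1}$$
where the $v^\alpha$ do not depend on the choice of the $g_\beta$.

**Third step: reception.** We claim that, if $\mu$ is large, then for all $\alpha$ and $y\in Y_\alpha$ the map
$$g\longmapsto\big(\cos(T_0\omega)g\big)\big|_{B(y,\varepsilon)},\qquad g\in C_c^\infty(B(x_\alpha,\varepsilon),\mathbb R^n), \tag{5.2}$$
has rank greater than $2|\mathcal A|$.

It suffices to consider one component, and we may complexify. Since $|y-x_\alpha|<T_0$, we can choose distinct nonzero vectors $q_0,\dots,q_{2|\mathcal A|}$ such that
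$$x_\alpha+b_l\in B(y,\varepsilon/2),\qquad\text{where }b_l=T_0q_l/E_l,\quad E_l=\sqrt{1+|q_l|^2}.$$
Let $\phi\neq0$ be a real test function supported so close to $x_\alpha$ that, for every $l$, the function $\phi(\cdot-b_l)$ is supported in $B(y,\varepsilon)$ and its support does not meet that of $\phi(\cdot+b_l)$. Expanding $\omega$ as in Lemma 3.3, we find, in $L^2$ as $\mu\to\infty$,
$$\cos(T_0\omega)\big(\phi\,e^{i\mu q_l\cdot x}\big)=\tfrac12e^{i\mu q_l\cdot x}\Big(e^{-i\mu T_0E_l}\phi(x-b_l)+e^{i\mu T_0E_l}\phi(x+b_l)\Big)+o(1).$$
Pair these functions with $\phi(x-b_{l'})e^{-i\mu q_{l'}\cdot x}$. The off-diagonal entries of the resulting matrix tend to $0$ by the Riemann-Lebesgue lemma, and the diagonal entries tend in modulus to $\frac12\|\phi\|_{L^2}^2$. This proves the claim. We fix such a $\mu$.

Orthogonality to $p^1$ imposes at most $|\mathcal A|$ linear conditions. So, for each $\alpha$, there is a finite-dimensional space $\mathcal E_\alpha$ of admissible functions $g_\alpha$ on which all the maps (5.2) have rank greater than $|\mathcal A|$.

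Fix $\alpha$, $y\in Y_\alpha$, and the $g_\beta$ with $\beta\ne\alpha$. By (5.1), the elements $g_\alpha\in\mathcal E_\alpha$ such that
$$u^\alpha|_{B(y,\varepsilon)}\in\operatorname{span}\big\{u^\beta|_{B(y,\varepsilon)}:\beta\neq\alpha\big\}$$
lie in a proper affine subspace. By Fubini's theorem, for almost every $(g_\beta)\in\prod_\beta\mathcal E_\beta$ this relation fails for all the pairs $(\alpha,y)$. For such a choice, there are test functions $\ell_{\alpha,y}$ supported in $B(y,\varepsilon)$ with $\langle\ell_{\alpha,y},u^\beta\rangle=\delta_{\alpha\beta}$. Thus $u$ is readable. ∎

### 5.2. Canonical causal maps

*Proof of Theorem 1.1(i).* One implication is Proposition 2.2. Conversely, let $\Phi$ be canonical and $T$-causal, and let $\mathcal B$ be a ball in a finite-dimensional subspace $Z$.

Consider the canonical dilations $D_sz(x)=s^{d/2}z(sx)$. The map $\Phi_s=D_s^{-1}\Phi D_s$ is canonical and $sT$-causal. Since $\Phi$ is smooth, $\Phi_s\to\Phi$ on $\mathcal B$ with all derivatives as $s\to1$. Fix $s<1$ close to $1$, put $T_0=sT$, and choose $\varepsilon$ with $C\varepsilon<T-T_0$, where $C$ is larger than the sum of the constants below.

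Let $z^0$, $\Psi_0$ and $\mu$ be given by Proposition 5.1, and put
$$z=F_\mu(T_0)\Psi_0z^0,\qquad z^*=\Phi_sz^0 .$$
The family $z^*$ is local because $\Phi_s$ is $T_0$-causal. Both $\theta_z$ and $\theta_{z^*}$ differ from $\theta_{z^0}$ by closed forms. So, Proposition 4.4 gives $\Psi\in\mathcal C_{C\varepsilon}$ such that $\Psi F_\mu(T_0)\Psi_0$ is as close as we wish to $\Phi_s$ on $\mathcal B$. We carry out this approximation with $r+2$ in place of $r$.

By Lemma 2.4 and its proof, this composition is in turn approximated by an evolution map $\Phi_V^\tau$. Its middle factor takes exactly the time $T_0$, and so $T_0\le\tau\le T$. Extending $V$ by zero, we get
$$\Phi_V^T=F_0(T-\tau)\,\Phi_V^\tau .$$
Finally, for $0\le t\le T$ we have $\|F_0(t)z'-z'\|_{H^r}\le c\,t\,\|z'\|_{H^{r+2}}$, where $c$ depends only on $T$. Hence the last factor produces an error $O(T-T_0)$, with a constant independent of $s$. This is small when $s$ is close to $1$. ∎

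### 5.3. Arbitrary causal maps

*Proof of Theorem 1.1(ii).* Again, one implication is Proposition 2.2. For the converse, define $z$ and $z^*$ as above. The family $z^*$ is still local, but $\theta_{z^*}-\theta_z$ need not be closed. It suffices to approximate $z^*$, in $H^r$ and uniformly for $|k|\le R$, by a local family $z^\sharp$ with $\theta_{z^\sharp}=\theta_z$.

Take the auxiliary modes $e_{\alpha,y},e'_{\alpha,y}$ of Section 4.3. Let $z^\circ=(u^\circ,p^\circ)$ be obtained from $z^*$ by removing its components along all these modes. By (4.3), $z^\circ$ is close to $z^*$ when $\lambda$ is large, and we fix such a $\lambda$. By Lemma 4.2, $\theta_z-\theta_{z^\circ}=\sum a_{\alpha,y}\,dk_\alpha$ is a local form. Define
$$u^\sharp=u^\circ+\nu^{-1/2}\sum_{\alpha,y}\big(\sin(\nu k_\alpha)\,e_{\alpha,y}+\cos(\nu k_\alpha)\,e'_{\alpha,y}\big),$$
$$p^\sharp=p^\circ+\nu^{-1/2}\sum_{\alpha,y}a_{\alpha,y}\big(\cos(\nu k_\alpha)\,e_{\alpha,y}-\sin(\nu k_\alpha)\,e'_{\alpha,y}\big).$$
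This family is local, and by orthonormality
$$\theta_{z^\sharp}=\theta_{z^\circ}+\sum a_{\alpha,y}\,dk_\alpha=\theta_z .$$
It converges uniformly to $z^\circ$ for $|k|\le R$ as $\nu\to\infty$. Applying Proposition 4.4 to $z^\sharp$, we finish the proof as in Section 5.2. ∎

## 6. Examples

### 6.1. Currents and local transformations of higher order

A current of [7] has the form $(Y^a(t,x,u)\,p_a^i+\beta^i(t,x,u))\,d^{m-1}x_i$, with $m=d+1$. Its integral on the hyperplane $t=0$ is the functional $\int(Y\cdot p+\beta^0)\,dx$. If $Y$ and $\beta$ have compact support, the flow of this functional is canonical and $0$-causal. The same is true of the shears $K_G$ and $K'_G$ with
$$G(u)=\int g(x,u,\nabla u,\dots,\nabla^lu)\,dx,$$
for any order $l$ and any smooth $g$ with compact support in $x$.

By Theorem 1.1, all the compositions of these maps are limits of evolutions of the first order sections $h_V$, over any prescribed time $T>0$.

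### 6.2. Time reversal, elasticity and dissipation

The backward evolution $F_0(-T)$ is canonical and $T$-causal. So, it is a limit of forward evolutions over the time $T$.

For $n=d\geq2$, the evolution of linear isotropic elasticity, with both wave speeds in $(0,1]$, is canonical and $T$-causal. Hence it is a limit of evolutions in which all the components have the light cone as their characteristic cone.

The evolution of the damped wave equation $\partial_t^2u+\gamma\,\partial_tu=\Delta u$, with $\gamma>0$, is $T$-causal and multiplies $\Omega$ by $e^{-\gamma T}$. It is a limit in the sense of Theorem 1.1(ii), but not in the sense of Theorem 1.1(i).

### 6.3. An obstruction on the circle

**Proposition 6.1.** *Let space be the circle $\mathbb R/\mathbb Z$ and let $\frac14<T<\frac12$. Then there is a linear, canonical and $T$-causal map which is not a $C^1$ limit of maps $\Phi_V^T$ on finite-dimensional balls.*

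*Proof.* Let $\phi_0,\dots,\phi_3$ be orthonormal test functions supported in small arcs around $0,\frac14,\frac12,\frac34$. Let $O$ be the orthogonal involution which exchanges
$$\phi_0\leftrightarrow\tfrac1{\sqrt2}(\phi_1+\phi_3),\qquad\phi_2\leftrightarrow\tfrac1{\sqrt2}(\phi_1-\phi_3),$$
and which is the identity on the orthogonal complement of the four functions. It does not couple antipodal arcs. So, $\Phi(u,p)=(Ou,Op)$ is canonical and $T$-causal if the arcs are small enough.

Consider the linearized solutions of (2.1) with initial data $(\phi_0,0)$ and $(0,\phi_2)$. Up to time $T$, the first one vanishes near $x=\frac12$ and the second one vanishes near $x=0$. Thus the current (2.2) has no flux through these two points, and $\int_0^{1/2}j^0\,dx$ keeps its initial value $0$, for every $V$. For the images of the same data under $\Phi$, this integral equals $\frac12$. ∎

**Remark 6.2.** Place the four functions, in cyclic order, near the vertices of a square in $\mathbb R^2$. By Theorem 1.1, the same map is then a limit of evolutions as soon as $T$ exceeds the side of the square and the supports are small enough. The difference is that the intersection of two discs is connected, while that of two arcs need not be. This is the property used in the second step of Lemma 4.3.

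## 7. Conclusions and future work

We have determined which transformations of the infinite-dimensional phase space are limits of the dynamics generated by the Hamiltonian sections $h_V$ through the linear-affine bracket. On Minkowski space they are exactly the canonical transformations which respect the light cone. The following questions remain open.

- The construction uses two components in order to obtain relative translations. We have not proved the theorem for a single real field without an auxiliary component.
- The approximation holds on finite-dimensional balls, and we have no bound on the potentials. It would be interesting to treat arbitrary compact sets of data and to estimate the size of $V$.
- On a general globally hyperbolic space-time, Proposition 6.1 suggests further obstructions attached to the connected components of intersections of causal futures. It is natural to ask whether these are the only ones.
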